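\documentclass[a4paper]{article}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SLP}{\mathsf{SLP}}
\newcommand{\NFA}{\mathsf{NFA}}
\newcommand{\DFA}{\mathsf{DFA}}
\newcommand{\doc}{\mathbf{D}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\sz}{\mathbf{s}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\vars}{\mathcal{X}}
\newcommand{\sol}{\llbracket M\rrbracket(\doc)}
\newcommand{\deriv}[1]{\mathfrak{D}(#1)}
\newcommand{\sig}{\mathsf{sig}}
\newcommand{\ctx}{\mathsf{ctx}}
\newcommand{\tp}{\mathsf{top}}
\newcommand{\tfree}{\mathsf{free}}
\newcommand{\tsmall}{\mathsf{small}}
\newcommand{\tjob}{\mathsf{job}}
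\newcommand{\job}{\mathfrak{j}}
\newcommand{\op}[1]{{}^{#1}\!\triangleright}
\newcommand{\cl}[1]{\triangleleft^{#1}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}

\begin{document}

\title{Enumeration for Nondeterministic Spanners\\ over SLP-Compressed Documents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how to enumerate, without duplicates, the span-tuples that a regular spanner extracts from a document compressed by a straight-line program ($\SLP$). The known algorithms need a deterministic or unambiguous automaton, so an arbitrary $\NFA$ first has to be determinised at exponential cost. We remove this requirement.

For an $\NFA$ $M$ with $q$ states and variable set $\vars$, and an $\SLP$ of size $\sz$, our preprocessing takes time $(\sz+|M|)\,q^{O(1)}$. The delay is $O(|\vars|+\log^3 q)$ for a deterministic algorithm. For a Las Vegas algorithm it is $O(|\vars|+\log q)$ with high probability, and it is the optimal $O(|\vars|)$ if $|\vars|\ge\log q$ or the document has length at least $q^{\log q}$.

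These delays are new also for uncompressed documents, where the best known delay with polynomial preprocessing was $O(|\vars|\,q^2)$. As a consequence, the models of a DNF formula can be enumerated with strong polynomial delay, which refutes the DNF Enumeration Conjecture of Capelli and Strozecki.
\end{abstract}

\section{Introduction}\label{sec:intro}

\emph{Document spanners}~\cite{FKRV} are a formal model of rule-based information extraction. A spanner maps a string $\doc$ to a set of tuples of intervals of $\doc$, with one interval for each variable from a set $\vars$. A \emph{regular} spanner is given by a finite automaton $M$ that reads $\doc$ together with markers $\op{x}$ and $\cl{x}$ for the borders of the intervals. For example,
\[
\Sigma^*\ \op{x}\ \Sigma^*\,\ta\,\Sigma^{m}\,\ta\,\Sigma^*\ \cl{x}\ \Sigma^*
\]
extracts the intervals that contain two letters $\ta$ with exactly $m$ letters between them. The obvious $\NFA$ for this expression has $O(m)$ states, but it finds an interval once for every such pair of letters. A $\DFA$ finds every interval once, but needs exponentially many states.

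This paper is about the cost of suppressing such duplicates when the solution set $\sol$ is enumerated and $\doc$ is given as a \emph{straight-line program} ($\SLP$), that is, as a context-free grammar that generates only $\doc$. We write $\dd$ for the length of $\doc$, $\sz$ for the size of the $\SLP$, and $q$ for the number of states of $M$.

\subsection{Enumeration over SLP-Compressed Strings}

An $\SLP$ can be exponentially smaller than its document, and many string problems can be solved on it directly (see the survey~\cite{LohreySurvey}). Spanner evaluation in this setting was introduced by Schmid and Schweikardt~\cite{SS}. Their main theorem enumerates $\sol$ for a $\DFA$ $M$ with preprocessing $O(|M|+\sz q^3)$ and delay $O(|\vars|\log\dd)$. Mu\~noz and Riveros~\cite{MR} reduced the delay to $O(|\vars|)$, with preprocessing $O(\sz|M|^3)$, for all unambiguous automata. Both papers handle an arbitrary $\NFA$ by determinising it, which makes the preprocessing exponential in $q$. Later work has extended the setting to compressed forests~\cite{LS}, to ranked enumeration~\cite{LohreyRanked} and to direct access~\cite{Munoz}.

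\subsection{Nondeterministic Spanner Evaluation}

For uncompressed documents, Amarilli, Bourhis, Mengel and Niewerth~\cite{ABMN} showed how to avoid determinisation. For the automata considered here, they obtain preprocessing $O(\dd\,(q^{\omega+1}+|M|))$, where $\omega$ is an exponent for matrix multiplication, and delay $O(|\vars|\,q^2)$. An extension to trees appears in~\cite{ABMNtrees}. The polynomial dependence of the delay on $q$ comes from updating a set of states for every output.

There was reason to believe that such a dependence is necessary. A DNF formula with $m$ terms over $\ell$ variables is a special case of an $\NFA$ with $O(m\ell)$ states. The \emph{DNF Enumeration Conjecture} of Capelli and Strozecki~\cite{CS} states that its models cannot be enumerated with polynomial preprocessing and a delay polynomial in $\ell$ alone. They obtain such a delay for special classes of formulas, and an average delay of $O(\ell\, m^{1-\log_3 2})$ in general.

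\subsection{Our Contribution}

Let $\nn=\sz+|M|$, and let $\ww\ge\log(\dd+\nn+q)$ be the word size of the machine. Our main result (Theorem~\ref{thm:main}) is that, for \emph{every} $\NFA$ $M$ that represents a spanner, $\sol$ can be enumerated without duplicates after preprocessing $\nn\,q^{O(1)}$, with delay
\begin{enumerate}
\item[(1)] $O(|\vars|+\log^3 q)$ by a deterministic algorithm, and
\item[(2)] $O(|\vars|+(\log q)^2/\ww)\subseteq O(|\vars|+\log q)$ by a Las Vegas algorithm.
\end{enumerate}
The output in (2) is always correct, and with probability at least $1-2^{-\nn}$ the bound holds for all delays simultaneously.

Thus the preprocessing for $\NFA$s drops from exponential to polynomial in $q$, while it stays linear in $\sz$ and the delay stays independent of the document. Every document has an $\SLP$ of size $O(\dd)$, so we also improve the delay of~\cite{ABMN} from polynomial to polylogarithmic in $q$. Moreover, the DNF Enumeration Conjecture is false (Corollary~\ref{cor:dnf}).

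Ideally the delay would be $O(|\vars|)$, the time needed to write down a tuple. Bound (2) achieves this whenever $(\log q)^2=O(|\vars|\,\ww)$, in particular if $|\vars|\ge\log q$ or $\dd\ge q^{\log q}$. We do not achieve it in the remaining range. Doing so would give an $O(N^2)$-time algorithm for multiplying Boolean matrices of sizes $N\times N^{\varepsilon}$ and $N^{\varepsilon}\times N$, and such an algorithm for integer matrices would suffice (Section~\ref{sec:limits}).

We point out two further limitations. The exponent of $q$ in the preprocessing is large, so for unambiguous automata the algorithm of~\cite{MR} remains preferable. Also, as in~\cite{SS}, our automata read all markers of one position as a single letter; the more succinct sequential variable-set automata, which~\cite{ABMN,MR} also treat, are not covered.

\subsection{Technical Approach}

Rather than removing duplicates for one tuple at a time, we remove them for many tuples at once by matrix multiplication. For every non-terminal we precompute a few explicit lists of partial tuples, called \emph{blocks}. We then partition almost all of the solution set into \emph{jobs}. The solutions of a job agree outside one node of the derivation tree, and inside this node they range over a part of one block. That part is a union of some of $q^2$ fixed subsets of the block.

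The central point is that blocks can be chosen such that \emph{every} job contains at least $T$ solutions, where $T$ is an arbitrarily large polynomial in $q$, whereas finding the next job costs a fixed polynomial in $q$. So finding jobs is essentially free. There are only $\nn\,q^{O(1)}$ blocks, so after a short wait many jobs refer to the same block. Their unions are the supports of the rows of one thin matrix product, which we compute in time almost proportional to the number of non-zero entries.

The decomposition into blocks and jobs is our main new idea. The tools that it combines are adapted from earlier work, which we credit where they are introduced.

\subsection{Organisation}

Sections~\ref{sec:basic} and~\ref{sec:spanners} contain the definitions. Section~\ref{sec:tools} provides three algorithmic tools, which Section~\ref{sec:enum} combines into the enumeration algorithm. Section~\ref{sec:limits} treats DNF formulas and the remaining gap in the delay, and Section~\ref{sec:conclusion} concludes. The lemmas of Section~\ref{sec:tools} are proved in full in the appendix.

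\section{Basic Definitions}\label{sec:basic}

We write $[n]=\{1,\dots,n\}$, and logarithms are binary. The machine model is the RAM with the usual arithmetic and bitwise operations on words of $\ww\ge\log(\dd+\nn+q)$ bits. As is customary for $\SLP$s, a position of the uncompressed document therefore fits into a word. A randomised algorithm can draw a random word in constant time.

An $\NFA$ $M$ has the states $1,\dots,q$ with $q\ge2$, has initial state $1$, and may have $\varepsilon$-transitions. Its size $|M|$ is the number of its transitions. We write $p\xrightarrow{u}p'$ if $M$ can get from $p$ to $p'$ by reading the word $u$.

An algorithm \emph{enumerates} a set if it outputs every element exactly once, followed by an end marker. Its \emph{preprocessing} is the time before the first output, and its \emph{delay} is the maximum time between two consecutive outputs.

\section{Document Spanners and SLP-Compressed Documents}\label{sec:spanners}

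\subsection{Regular Spanners}

We use the model of~\cite{SS}. Let $\Sigma$ be a fixed finite alphabet and $\vars\neq\emptyset$ a finite set of variables. A \emph{span} of a document $\doc\in\Sigma^+$ is a pair $[i,j\rangle$ with $1\le i\le j\le\dd+1$. A \emph{span-tuple} $t$ is a partial map from $\vars$ to spans. If $t(x)=[i,j\rangle$, then $t$ places the \emph{marker} $\op{x}$ at position $i$ and the marker $\cl{x}$ at position $j$.

The \emph{subword-marked word} of $\doc$ and $t$ is obtained from $\doc$ as follows. For each position $i$ that carries markers, the set of these markers is inserted as one letter in front of the $i$-th letter of $\doc$ (at the end, if $i=\dd+1$). An $\NFA$ \emph{represents a spanner} if it accepts only subword-marked words. Then $\sol$ is the set of all $t$ such that $M$ accepts the subword-marked word of $\doc$ and $t$. We assume that the marker sets occurring in $M$ are numbered and that a table lists their elements.

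\subsection{Straight-Line Programs}

An $\SLP$ $\mathcal S$ is an acyclic context-free grammar with start symbol $S_0$ and exactly one rule for each non-terminal. Its size $\sz$ is the total length of its rules. A non-terminal $A$ derives a single word $\deriv A$, and $\doc=\deriv{S_0}$. In linear time we can ensure that every non-terminal is either \emph{inner}, with a rule $A\to BC$, or a \emph{leaf non-terminal}, with a rule $A\to a$, and that there is at most one leaf non-terminal for each letter. All lengths $|\deriv A|$ can be computed in linear time, and $\dd\le2^{\sz}$.

The \emph{derivation tree} of $A$ is the binary tree obtained by unfolding the rules down to the leaf non-terminals. Its depth is less than $\sz$, and we never construct it. The \emph{offset} of a node is the number of leaves to the left of its subtree.

\subsection{Markings and Their Signatures}

We append a new letter $\#$ to $\doc$. We add to $M$ a new state $f$, reached by $\#$ from the accepting states, and make $f$ the only accepting state. Now every marker stands in front of a letter. We also delete all states that lie on no path from $1$ to $f$; if none remains, there is nothing to enumerate.

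\begin{definition}
A \emph{marking} of a non-terminal $A$ is a set $\Lambda$ of pairs $(\Psi,i)$ with pairwise distinct $i\in[\,|\deriv A|\,]$, where each $\Psi$ is a non-empty marker set that occurs in $M$. Let $u$ be obtained from $\deriv A$ by inserting $\Psi$ in front of the $i$-th letter for every $(\Psi,i)\in\Lambda$. The \emph{signature} of $\Lambda$ is $\sig_A(\Lambda)=\{(p,p'):p\xrightarrow{u}p'\}$. The marking is \emph{live} if its signature is not empty.
\end{definition}

A marking of $S_0$ whose signature contains $(1,f)$ is called a \emph{solution}. Solutions correspond bijectively to the elements of $\sol$, and a solution can be converted into its span-tuple in time $O(|\vars|)$.

A marking of $A$ restricts to a marking at every node of the derivation tree of $A$, with positions counted relative to that node. Restrictions of live markings are live. For a rule $A\to BC$, a marking of $A$ is the same as a pair of markings of $B$ and $C$, its left and right \emph{half}. Its signature is the relational composition of the signatures of the halves.

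\begin{lemma}\label{lem:k}
A live marking has at most $k:=\min\{q,2|\vars|\}$ elements.
\end{lemma}

\begin{proof}
A run on the marked word can be extended to an accepting run. No marker occurs twice in an accepted word, which gives the bound $2|\vars|$. If two of the marker sets were read from the same state, then repeating the cycle between them would give an accepted word with a repeated marker. This gives the bound $q$.
\end{proof}

\section{Algorithmic Preliminaries}\label{sec:tools}

In the first two subsections, $r\ge2$ is a parameter with $\log r=O(\ww)$, and
\[
\mu=1+(\log r)^2/\ww .
\]
Note that $\mu=O(\log r)$. Later we shall take $r=q^2$.

\subsection{Thin Matrix Products}

Coppersmith~\cite{Cop} showed that a sufficiently thin matrix product needs only polylogarithmically many multiplications per entry; see also the recent preprint~\cite{Thin} on the bilinear complexity of this problem. We need a sharp bound on the total running time, additions included. It follows from Sch\"onhage's identity~\cite{Sch} in the way this identity is used by Alman and Vassilevska Williams~\cite{AV}. The construction and the counting of intermediate products in our proof are theirs, and we claim no novelty for this lemma.

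\begin{lemma}\label{lem:thin}
There is an absolute constant $c_1\ge2$ such that the product of an $N_1\times r$ matrix and an $r\times N_2$ matrix with non-negative integer entries of size $r^{O(1)}$ can be computed in time $O(N_1N_2\,\mu+(N_1+N_2)\,r^{c_1})$.
\end{lemma}

\begin{proof}[Proof Sketch]
A suitable power of the identity computes a tile of the product with $O(1)$ multiplications and $O(\log r)$ additions per entry. The additions are the same for all tiles, so several tiles can share a machine word.
\end{proof}

\subsection{Listing Many Unions}

Let $T$ be a power of two with $r^{c_1}\le T\le r^{O(1)}$. Let $V$ be a set of at most $2rT$ elements, with subsets $V_1,\dots,V_r$, each of which is empty or has at least $T$ elements. A \emph{query} is a set $R\subseteq[r]$ for which $U(R)=\bigcup_{\pi\in R}V_\pi$ is not empty. Hence $|U(R)|\ge T$.

\begin{lemma}\label{lem:unions}
Given $N$ queries, all their sets $U(R)$ can be computed as duplicate-free lists. If $u$ is the total length of these lists, this can be done
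\begin{enumerate}
\item[(a)] deterministically in time $O(u\log^3 r)+r^{O(1)}$, and
\item[(b)] by a Las Vegas algorithm in expected time $O(u\mu)+r^{O(1)}$ and worst-case time $(N+1)\,r^{O(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof Sketch]
The set $U(R)$ is the support of the sum of the characteristic vectors of the sets $V_\pi$ with $\pi\in R$. A linear sketch of this sum is a sum of precomputed vectors, so Lemma~\ref{lem:thin} computes the sketches of all queries at once. Sketches of length $O(|U(R)|)$ suffice to recover the support.
\end{proof}

Compressing a sparse product into a dense one is the approach of Abboud, Bringmann, Fischer and K\"unnemann~\cite{ABFK} to output-sensitive matrix multiplication. Our sketches are the power sums of sparse interpolation~\cite{KL} for (a), and invertible Bloom lookup tables~\cite{GM} for (b). The refinement of the support level by level and the moment test that we use are known from sparse convolution (see~\cite{BFN}).

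\subsection{Labellings of Derivation Trees}

The third tool is a slow enumeration procedure for nondeterministic tree automata that may stop at inner nodes of the derivation tree.

\begin{definition}
A \emph{type system} for $\mathcal S$ consists of a finite set $\Theta$ of \emph{types}, a relation $\delta\subseteq\Theta^3$ and a set $\Theta_0\subseteq\Theta$. Moreover, every non-terminal $A$ has a set $E_A\subseteq\Theta$ and a list of \emph{labels}, and every label $\gamma$ has a type set $\tau(\gamma)\subseteq\Theta$.
\end{definition}

For $U,U'\subseteq\Theta$, let $\delta(U,U')$ be the set of all $\theta$ such that $(\theta_1,\theta_2,\theta)\in\delta$ for some $\theta_1\in U$ and $\theta_2\in U'$. A \emph{labelling} of $A$ chooses nodes of the derivation tree of $A$, none an ancestor of another, and gives each of them a label from the list of its non-terminal. Its type set is
\begin{itemize}
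\item $E_A$, if no node is labelled,
\item $\tau(\gamma)$, if the root has the label $\gamma$, and
\item $\delta(U,U')$ otherwise, where $U$ and $U'$ are the type sets of the labellings of the two subtrees.
\end{itemize}
A labelling of $S_0$ is \emph{accepted} if it is non-empty and its type set meets $\Theta_0$. The \emph{context} $\ctx(v)$ of a labelled node $v$ is the set of all $\theta$ such that the labelling would be accepted if the label at $v$ had the type set $\{\theta\}$.

\begin{lemma}\label{lem:labellings}
Consider a type system with $g$ labels in total in which every accepted labelling has at most $k$ labelled nodes. After preprocessing $(\sz+g)\,|\Theta|^{O(1)}$, the accepted labellings can be enumerated, each with the offsets and contexts of its labelled nodes, in space $(\sz+g)(k|\Theta|)^{O(1)}$. Producing any $t$ consecutive labellings, or finding that fewer remain, takes time $(t+\sz)(k|\Theta|)^{O(1)}$. All exponents are absolute constants.
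\end{lemma}

\begin{proof}[Proof Sketch]
We refine a partial labelling from the top down, and skip every path along which no choice has to be made. For each non-terminal there are only $O(|\Theta|)$ possible targets of such a jump, and these can be computed along the rules of $\mathcal S$.
\end{proof}

Such jumps were introduced for uncompressed inputs in~\cite{ABMN,ABMNtrees}. It will be essential that the time per labelling does not depend on $g$.

\section{Enumeration of the Solution Set}\label{sec:enum}

Let $r=q^2$ and identify pairs of states with the elements of $[r]$. We shall apply Lemma~\ref{lem:labellings} with $|\Theta|=3q^2$ and $k\le q$. Let $c_2\ge2$ be an absolute constant such that it then produces $t$ consecutive labellings in time $O((t+\sz)\,q^{c_2})$. We fix $T$ as the least power of two with
\[
T\ge\max\{r^{c_1},\,q^{c_2}\}.
\]

\subsection{Blocks and Small Markings}

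\begin{definition}
A \emph{block} of a non-terminal $A$ is a non-empty set $V$ of at most $2rT$ non-empty live markings of $A$ such that, for every pair $\pi$ of states, the set $V_\pi=\{\Lambda\in V:\pi\in\sig_A(\Lambda)\}$ is empty or has at least $T$ elements.
\end{definition}

\begin{lemma}\label{lem:peel}
A set $P$ of non-empty live markings of $A$, given with their signatures, can be partitioned into blocks and a rest of fewer than $2rT$ elements in time $(|P|+1)\,q^{O(1)}$.
\end{lemma}

\begin{proof}
As long as at least $2rT$ markings are unassigned, let $V$ consist of $2rT$ of them. While there is a pair $\pi$ with $0<|V_\pi|<T$, remove $V_\pi$ from $V$ and declare its elements unassigned again. This happens at most once for each $\pi$, so fewer than $rT$ markings are removed. What remains of $V$ is a block.
\end{proof}

We apply this lemma to all non-terminals from the bottom up. For each $A$ we define a set $P_A$, partition it into \emph{the blocks of $A$} and a rest $W_A$, and call a marking of $A$ \emph{small} if it is empty or belongs to $W_A$. The set $P_A$ is defined as follows.
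\begin{itemize}
\item For a leaf non-terminal $A$, it consists of all non-empty live markings.
\item For an inner non-terminal $A$, it consists of all non-empty live markings whose two halves are small.
\end{itemize}
In the first case $|P_A|\le|M|$, and in the second case $|P_A|\le(2rT)^2$. We store every marking explicitly as a list of at most $k$ pairs, together with its signature. The whole construction therefore takes time $\nn\,q^{O(1)}$, and the total number $\beta$ of blocks is at most $\nn\,q^{O(1)}$. By construction,
\begin{equation}\label{eq:closed}
\text{both halves of a small marking of an inner non-terminal are small.}
\end{equation}

\subsection{A Unique Representation by Jobs}

At most $2rT$ solutions are small, and we can read them off $W_{S_0}\cup\{\emptyset\}$. Let $\Lambda$ be any other solution. We walk down the derivation tree from the root. At an inner node, we go to the left child if the restriction of $\Lambda$ to this child is not small. Otherwise, we go to the right child if the restriction to that child is not small. If neither applies, or if we are at a leaf, we stop.

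Let $v$ be the node at which we stop, and let $A$ be its non-terminal. The restriction of $\Lambda$ to $v$ is live and not small, and it has small halves if $A$ is inner. So it lies in $P_A\setminus W_A$, and hence in a unique block $V$ of $A$.

\begin{definition}
The \emph{job} of $\Lambda$ is $\job=(v,V,\Lambda_{\mathrm{out}})$, where $\Lambda_{\mathrm{out}}$ consists of the pairs of $\Lambda$ whose positions are not below $v$. Let $u_1$ and $u_2$ be the parts of the marked document to the left and to the right of the subtree of $v$; they depend only on $\job$. We define
\[
R(\job)=\{(p,p'):1\xrightarrow{u_1}p\ \text{ and }\ p'\xrightarrow{u_2}f\}.
\]
\end{definition}

By a \emph{job} we mean the job of some solution that is not small.

\begin{lemma}\label{lem:job}
The solutions with job $\job=(v,V,\Lambda_{\mathrm{out}})$ are exactly the markings obtained from $\Lambda_{\mathrm{out}}$ by inserting at $v$ an element of $\bigcup_{\pi\in R(\job)}V_\pi$. There are at least $T$ of them.
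\end{lemma}

\begin{proof}
Let $\Lambda$ be a solution with job $\job$, and let $\Lambda'$ arise from $\Lambda_{\mathrm{out}}$ by inserting any element of $V$ at $v$. By the definition of $R(\job)$, the marking $\Lambda'$ is a solution if and only if the inserted element lies in the stated union.

It remains to check that such a solution $\Lambda'$ has the job $\job$. Its restriction to $v$ is not small, so by~\eqref{eq:closed} its restriction to any ancestor of $v$ is not small either. Hence the walk for $\Lambda'$ goes left wherever the walk for $\Lambda$ does. Where the walk for $\Lambda$ goes right, the two markings have the same small restriction to the left child, so the walk for $\Lambda'$ goes right as well. It stops at $v$, since $v$ is a leaf or the inserted element has small halves.

Finally, the union contains the restriction of $\Lambda$ to $v$. So one of the sets $V_\pi$ in it is non-empty, and this set has at least $T$ elements.
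\end{proof}

\begin{lemma}\label{lem:jobs}
After preprocessing $\nn\,q^{O(1)}$, the jobs can be enumerated such that any $t$ consecutive jobs take time $O((t+\sz)\,T)$. A job $\job=(v,V,\Lambda_{\mathrm{out}})$ is reported by the offset of $v$, a pointer to $V$, the list $\Lambda_{\mathrm{out}}$ and the set $R(\job)$.
\end{lemma}

\begin{proof}
We define a type system with $\Theta=\{\tfree,\tsmall,\tjob\}\times[q]^2$ and $\Theta_0=\{(\tjob,1,f)\}$. For all states $p,p',p''$, the relation $\delta$ contains the triples
\begin{align*}
&\bigl((\tfree,p,p'),\ (\tfree,p',p''),\ (\tfree,p,p'')\bigr),\\
&\bigl((\tjob,p,p'),\ (\tfree,p',p''),\ (\tjob,p,p'')\bigr),\\
&\bigl((\tsmall,p,p'),\ (\tjob,p',p''),\ (\tjob,p,p'')\bigr).
\end{align*}
We set $E_A=\{\tfree,\tsmall\}\times\sig_A(\emptyset)$. The non-terminal $A$ has the following labels:
\begin{itemize}
\item if $A$ is a leaf non-terminal, a \emph{free label} for each $\Lambda\in P_A$, with type set $\{\tfree\}\times\sig_A(\Lambda)$;
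\item a \emph{small label} for each $\Lambda\in W_A$, with type set $\{\tsmall\}\times\sig_A(\Lambda)$;
\item a \emph{block label} for each block $V$ of $A$, with type set $\{\tjob\}\times\{\pi:V_\pi\neq\emptyset\}$.
\end{itemize}
There are $\nn\,q^{O(1)}$ labels in total.

By induction on the derivation tree, the types have the following meaning. A labelling has type $(\tfree,\pi)$ if and only if it uses only free labels and the marking that they describe has $\pi$ in its signature. It has type $(\tsmall,\pi)$ if and only if it is empty or consists of a small label at the root, and the marking that it describes has $\pi$ in its signature. It has type $(\tjob,\pi)$ if and only if the following hold:
\begin{enumerate}
\item[(i)] exactly one node $v$ has a block label, say $V$;
\item[(ii)] every subtree hanging off to the left of the path from the root to $v$ is unlabelled or has a small label at its root;
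\item[(iii)] every subtree hanging off to the right of this path uses only free labels;
\item[(iv)] for some element of $V$ inserted at $v$, the resulting marking has $\pi$ in its signature.
\end{enumerate}

So an accepted labelling determines a triple $(v,V,\Lambda_{\mathrm{out}})$, and by (ii) and (iii) it is the only accepted labelling with this triple. By (iv), some element of $V$ completes $\Lambda_{\mathrm{out}}$ to a solution. By (ii) and~\eqref{eq:closed}, this solution is not small and its walk ends at $v$. The triple is therefore a job. Conversely, every job yields a labelling with the properties (i)--(iv) for $\pi=(1,f)$. Thus accepted labellings and jobs are in bijection.

Each label contributes at least one pair to the solution in (iv), so by Lemma~\ref{lem:k} there are at most $k$ labels. We can therefore apply Lemma~\ref{lem:labellings}. The labels and their offsets give $\Lambda_{\mathrm{out}}$ in time $O(k)$. Composing signatures along the path to $v$ shows that $(\tjob,\pi)\in\ctx(v)$ if and only if $\pi\in R(\job)$. The time bound follows from $T\ge q^{c_2}$.
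\end{proof}

\subsection{The Enumeration Algorithm}

\begin{theorem}\label{thm:main}
Let $\mathcal S$ be an $\SLP$ of size $\sz$ for $\doc$, let $M$ be an $\NFA$ with $q$ states that represents a spanner with variables $\vars$, and let $\nn=\sz+|M|$. The set $\sol$ can be enumerated with preprocessing and space $\nn\,q^{O(1)}$
\begin{enumerate}
\item[(a)] by a deterministic algorithm with delay $O(|\vars|+\log^3q)$, and
\item[(b)] by a randomised algorithm whose output is always correct and whose delay is $O(|\vars|+(\log q)^2/\ww)$ with probability at least $1-2^{-\nn}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\lambda=\log^3r$ in case (a) and $\lambda=\mu$ in case (b). Let $Z=q^{O(1)}$ be an integer that bounds the additive terms in Lemma~\ref{lem:unions}. Let $Z'=q^{O(1)}$ be an integer that bounds the worst-case time of that lemma for at most $Z$ queries. For a sufficiently large constant $C$, put
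\[
J=\beta Z+\sz+C\,q\,\nn\,(Z')^2\ \le\ \nn\,q^{O(1)}.
\]
We first describe a procedure that produces the solutions in bursts, and then spread its output evenly.

\medskip\noindent\textbf{Producing the solutions.}
After constructing the blocks and performing the preprocessing of Lemma~\ref{lem:jobs}, we produce the small solutions. Then we repeat the following \emph{phase} until no job is left.
\begin{enumerate}
\item Fetch the next $J$ jobs, or all remaining ones if there are fewer.
\item Group them by their blocks, and cut each group into as few \emph{batches} of at most $Z$ jobs as possible.
\item For each batch, apply Lemma~\ref{lem:unions} to its block and the queries $R(\job)$.
\item For each job $\job$ and each element of $U(R(\job))$, produce the solution described in Lemma~\ref{lem:job}.
\end{enumerate}
Every solution that is not small has exactly one job. By Lemmas~\ref{lem:job} and~\ref{lem:jobs}, every solution is therefore produced exactly once.

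\medskip\noindent\textbf{The cost of a phase.}
Consider a phase with $J$ jobs that produces $u$ solutions. Lemma~\ref{lem:job} gives $u\ge JT$. Step~1 takes time $O((J+\sz)T)=O(u)$, and Step~2 takes time $O(J+\beta)=O(u)$ by bucket sort. There are at most $\beta+J/Z$ batches, so the additive terms in Step~3 sum to at most $\beta Z+J\le2J$. Hence Step~3 takes time $O(u\lambda)$, in case (b) in expectation. Step~4 takes time $O(uk)$. In total the phase takes time
\begin{equation}\label{eq:phase}
O(u\,(k+\lambda)).
\end{equation}

In case (b), the batches do not depend on the random choices, and we use fresh random bits for each batch. The running times of the at most $J$ batches of a phase are then independent and lie in $[0,Z']$. By Hoeffding's inequality, their sum exceeds its expectation by more than $J$ with probability at most $\exp(-2J/(Z')^2)\le\exp(-2Cq\nn)$. There are at most $(\dd\,|M|+1)^k=2^{O(q\nn)}$ solutions, and hence $2^{O(q\nn)}$ phases. So for large $C$, with probability at least $1-2^{-\nn}$, the bound~\eqref{eq:phase} holds for all phases with $J$ jobs.

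\medskip\noindent\textbf{The delay.}
Let $b=J\,q^{O(1)}$ bound the worst-case time and space of any phase, including the last one and the production of the small solutions. Any $b$ consecutive solutions come from some phases with $J$ jobs that lie entirely among them, and from $O(1)$ further phases. By~\eqref{eq:phase}, they are produced in time $O(b\,(k+\lambda))$.

We finish with a standard buffering argument (cf.~\cite{CK}), using two buffers with room for $b$ solutions each. The preprocessing fills the first one. This requires at most $b/J+O(1)$ phases, and thus time $\nn\,q^{O(1)}$ in the worst case. From then on we output the solutions in one buffer as span-tuples. After each output we run the producing procedure for $O(k+\lambda)$ steps, and pause it once the other buffer is full. When the current buffer is empty, the other one is full or contains all remaining solutions, and we exchange the two. If the random choices were bad, we wait until this is the case. Since $k\le2|\vars|$, the delay is $O(|\vars|+\lambda)$.
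\end{proof}

\section{Consequences and Limits}\label{sec:limits}

\subsection{Models of DNF Formulas}

\begin{corollary}\label{cor:dnf}
The models of a DNF formula over $\ell$ variables can be enumerated deterministically with polynomial preprocessing, polynomial space and delay $O(\ell^3)$. A Las Vegas algorithm achieves delay $O(\ell)$ with high probability. In particular, the DNF Enumeration Conjecture of~\cite{CS} is false.
\end{corollary}

\begin{proof}
After deleting repeated and contradictory terms, $m\le3^\ell$ terms remain. Let $\doc=\ta^\ell$ and $\vars=\{x_1,\dots,x_\ell\}$. We encode an assignment by the span-tuple that maps $x_i$ to $[i,i\rangle$ if $x_i$ is true and is undefined on $x_i$ otherwise. The $\NFA$ guesses a term and then makes $\ell$ steps. In step $i$ it may read $\ta$ if the term allows $x_i$ to be false, and $\{\op{x_i},\cl{x_i}\}\,\ta$ if the term allows $x_i$ to be true. It has $O(m\ell)$ states and transitions, so $\log q=O(\ell)$. Now apply Theorem~\ref{thm:main}.
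\end{proof}

\subsection{The Remaining Logarithm}

Matrix multiplication is inherent in the problem, even for one variable and without compression.

\begin{proposition}\label{prop:bmm}
Suppose that spanners with one variable over a five-letter alphabet can be enumerated with preprocessing $O(\nn\,q^c)$ and delay $\Delta(q)$, where $\Delta$ is non-decreasing. Then the Boolean product of an $N\times r$ matrix and an $r\times N$ matrix can be computed in time $O(Nr^{c+1}+N^2\Delta(O(r)))$.
\end{proposition}

\begin{proof}
Write the rows of the first matrix as words $u_1,\dots,u_N\in\{0,1\}^r$. Write the columns of the second matrix as words $v_1,\dots,v_N\in\{\ta,\tb\}^r$, with $\tb$ standing for $1$. The document $\$u_1\cdots\$u_N\$v_1\cdots\$v_N\$$ has an $\SLP$ of size $O(Nr)$. The spanner
\[
\Sigma^*\ \op{x}\ \$\,\{0,1\}^*\,1\,(\Sigma^{r+1})^*\,\Sigma^r\,\tb\,\{\ta,\tb\}^*\ \cl{x}\ \$\,\Sigma^*
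\]
has an $\NFA$ with $O(r)$ states and transitions. The distance between the displayed letters $1$ and $\tb$ is a multiple of $r+1$, so they have the same index in their words $u_i$ and $v_j$. The spanner thus extracts exactly one span for each non-zero entry $(i,j)$ of the product.
\end{proof}

Take $r=\lfloor N^{1/(c+1)}\rfloor$. A delay of $O(|\vars|)$ for all inputs would compute this thin Boolean product in time $O(N^2)$ with words of $O(\log N)$ bits, and we know of no algorithm that does so. Conversely, $\mu$ enters our analysis only through Lemma~\ref{lem:thin}. If that lemma held with $\mu=O(1)$, then Theorem~\ref{thm:main}(b) would have delay $O(|\vars|)$ for all inputs.

Moreover, a square Boolean product splits into $\lceil N/r\rceil$ thin ones, so already a delay of $O(q^{1-\varepsilon})$ computes it in time $O(N^3/r^{\varepsilon})$. Hence no combinatorial algorithm achieves such a delay with polynomial preprocessing, unless the combinatorial Boolean matrix multiplication conjecture fails.

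\section{Conclusion}\label{sec:conclusion}

Spanners given by arbitrary $\NFA$s can be enumerated over $\SLP$-compressed documents with a preprocessing that is linear in the compressed size and polynomial in the automaton. With randomisation, nondeterminism costs at most an additive $O(\log q)$ in the delay, and it costs nothing if the document is very long or there are many variables. Whether this term can always be removed is, by Section~\ref{sec:limits}, a question about thin matrix products.

We also leave open whether our randomised bound can be achieved deterministically, how small the exponent of $q$ in the preprocessing can be, and whether a similar delay is possible for sequential variable-set automata or for queries with set variables.

\appendix
\section*{APPENDIX}

\section{Proofs omitted in Section~\ref{sec:tools}}

\subsection*{Proof of Lemma~\ref{lem:thin}}

\begin{proof}
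\textbf{The identity.}
There are seven left variables: the \emph{outer} ones $x_1,x_2,x_3$ and the \emph{inner} ones $\xi_{ab}$ with $a,b\in[2]$. Likewise, the right variables are $y_1,y_2,y_3$ and $\eta_{ab}$. Extend $\xi$ and $\eta$ to $3\times3$ arrays by
\[
\xi_{3b}=-\xi_{1b}-\xi_{2b},\qquad \eta_{a3}=-\eta_{a1}-\eta_{a2}\qquad(a,b\in[2]),
\]
and let the third column of $\xi$ and the third row of $\eta$ be zero. All columns of $\xi$ and all rows of $\eta$ then sum to zero. For the ten indices in $I=\{0\}\cup[3]^2$, define
\[
\varphi_{ab}=x_a+\xi_{ab},\quad\psi_{ab}=y_b+\eta_{ab},\quad\varphi_0=-(x_1+x_2+x_3),\quad\psi_0=y_1+y_2+y_3 .
\]
Let $z_{ab}=\varphi_{ab}\psi_{ab}$ and $z_0=\sum_{e\in I}\varphi_e\psi_e$. Expanding shows that
\begin{enumerate}
\item[(I1)] $z_0=\sum_{a,b\in[2]}\xi_{ab}\eta_{ab}$, and
\item[(I2)] the part of $z_{ab}$ that involves only outer variables is $x_ay_b$.
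\end{enumerate}

\medskip\noindent\textbf{One tile.}
Let $j=\lceil\log_4r\rceil$ and $m=19j$, and pad the inner dimension with zeros to $4^j$. Let $U$ and $U'$ be integer arrays indexed by the words of length $m$ over the left and the right variables, respectively. For $e\in I^m$, define
\[
\varphi_e(U)=\sum_uU[u]\prod_{t=1}^m(\text{coefficient of }u_t\text{ in }\varphi_{e_t}),
\]
and define $\psi_e(U')$ in the same way. Put $F(e)=\varphi_e(U)\psi_e(U')$. Let $G(e)$ be the sum of $F(e')$ over all $e'\in I^m$ that agree with $e$ wherever $e$ is not $0$. By distributivity,
\begin{equation}\label{eq:tensor}
G(e)=\sum_{u,u'}U[u]\,U'[u']\prod_{t=1}^m(\text{coefficient of }u_tu'_t\text{ in }z_{e_t}).
\end{equation}

Take a $3^{m-j}\times4^j$ matrix $X$ and, for each $j$-element set $S\subseteq[m]$, a $4^j\times3^{m-j}$ matrix $Y_S$. A word with exactly $j$ inner variables is described by the set $S$ of their positions, the sequence $\iota\in([2]^2)^j$ of their indices, and the sequence $\alpha\in[3]^{m-j}$ of the indices of its outer variables. Set $U[S,\iota,\alpha]=X[\alpha,\iota]$ and $U'[S,\iota,\alpha]=Y_S[\iota,\alpha]$, and set all other entries to zero.

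Let $e$ have zeros exactly on a $j$-element set $S$, and let its other letters be the pairs $(\alpha_t,\alpha'_t)$. Consider a non-zero term of~\eqref{eq:tensor}. By (I1), the words $u$ and $u'$ have inner variables with equal indices on $S$. As each has only $j$ inner variables, both are outer elsewhere. By (I2), their outer indices are $\alpha$ and $\alpha'$. Therefore
\[
G(e)=(XY_S)[\alpha,\alpha'] .
\]
So we obtain the product of $X$ with the $\binom mj$ matrices $Y_S$ placed side by side. We call it a \emph{tile}. It has $E=\binom mj9^{m-j}$ entries.

\medskip\noindent\textbf{The cost of a tile.}
Only the values $F(e)$ for words $e$ with at most $j$ zeros are needed. There are $\binom mi9^{m-i}$ words with $i$ zeros. Passing from $i\le j$ to $i-1$ multiplies this number by $9i/(m-i+1)<1/2$, so at most $2E$ words are needed. Given the values $\varphi_e(U)$ and $\psi_e(U')$, we get the values $F(e)$ by $2E$ multiplications.

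Next, for $t=1,\dots,m$ and every needed $e$ with $e_t=0$, we add to the value stored for $e$ the nine values stored for the words that differ from $e$ exactly at position $t$. Those words have fewer zeros, so they are among the needed ones. By induction on $t$, the value finally stored for $e$ is $G(e)$. Each word is updated at most $j$ times, so there are at most $18jE$ additions. We compute the list of these additions once.

\medskip\noindent\textbf{All tiles.}
Cut the first matrix into bands of $3^{m-j}$ rows and the second into bands of $\binom mj3^{m-j}$ columns, padding with zeros. Each pair of bands gives a tile. The values $\varphi_e(U)$ depend only on the row band, and the values $\psi_e(U')$ only on the column band. We compute them from the definition, with $2^{O(m)}$ operations per band. All numbers have $O(\log r)$ bits.

Choose $h=O(\log r)$ such that all entries of the product are less than $2^h$, and replace every $F(e)$ by its non-negative residue modulo $2^h$. Every value in the addition stage is a sum of at most $10^j$ residues, so it fits into $h+4j$ bits. We can therefore perform this stage for
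\[
g=\max\{1,\min\{j,\lfloor\ww/(h+4j)\rfloor\}\}
\]
tiles at once, in separate fields of a word, and reduce modulo $2^h$ at the end. Multiplying, packing and unpacking cost $O(1)$ per entry. The additions cost $O(j/g)=O(\mu)$ per entry. The padding, the bands, the list of additions and a last incomplete group of tiles cost $(N_1+N_2)\,2^{O(m)}$ operations in total, where the constant in the exponent is absolute. This determines $c_1$.
\end{proof}

\subsection*{Proof of Lemma~\ref{lem:unions}}

\begin{proof}
We number the elements of $V$ and add unused ones, so that $V=\{0,\dots,\nu-1\}$ for a power of two $\nu$ with $T\le\nu\le4rT$. For a query $R$, let $y_x$ be the number of $\pi\in R$ with $x\in V_\pi$. Then $U=U(R)$ is the support of the non-negative vector $y$. Since $T\ge r^{c_1}$, Lemma~\ref{lem:thin} gives the following.
\begin{itemize}
\item[$(*)$] Let $a_1,\dots,a_r$ be vectors of length $L$, where $T\le L\le r^{O(1)}$, with non-negative integer entries of size $r^{O(1)}$. For any $N'$ queries $R$, the sums $\sum_{\pi\in R}a_\pi$ can be computed in total time $O(N'L\mu)+r^{O(1)}$.
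\end{itemize}

\medskip\noindent\textbf{Part (a).}
Let $2^a$ be the least power of two that is at least $8r\nu$, and let $p$ be the least prime with $p\equiv1\pmod{2^a}$. By Linnik's theorem~\cite{Linnik}, $p\le2^{O(a)}=r^{O(1)}$. So in time $r^{O(1)}$ we can find $p$, a root of unity of order $2^a$ in $\mathbb F_p$, and a table of inverses. Polynomials of degree $n=O(\nu)$ over $\mathbb F_p$ can then be multiplied with $O(n\log n)$ operations by the fast Fourier transform.

We use the following result of~\cite{KL}. Given distinct non-zero $\alpha_1,\dots,\alpha_n\in\mathbb F_p$ and the values $\sum_i\zeta_i\alpha_i^{\,t}$ for $0\le t<n$, the unknowns $\zeta_i$ can be computed with $O(\mathsf M(n)\log n)$ field operations, where $\mathsf M(n)$ is the cost of polynomial multiplication. Here this is $O(n\log^2r)$.

For $\ell=0,\dots,\log\nu$, cut $V$ into $2^\ell$ intervals of equal length, numbered from $0$. Let $y^\ell_x$ be the sum of $y$ over the $x$-th interval. We compute the supports of $y^0,y^1,\dots$ in turn. The first is $\{0\}$, the last is $U$, and each has at most $|U|$ elements.

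Suppose that the support of $y^{\ell-1}$ is known. As $y$ is non-negative, the halves of its intervals form a superset $S$ of the support of $y^\ell$, with $|S|\le2|U|$. Let $L$ be the least power of two with $L\ge\max\{|S|,T\}$. Then $L\le4|U|$. The vector
\[
\Bigl(\sum\nolimits_xy^\ell_x\,(x+1)^t\Bigr)_{0\le t<L}
\]
is congruent modulo $p$ to a sum $\sum_{\pi\in R}a_\pi$, where the vectors $a_\pi$ have entries below $p$ and depend only on $V_\pi$, $\ell$ and $L$. We compute it by one application of $(*)$ to all queries with the same value of $L$. Its first $|S|$ entries determine $y^\ell$ modulo $p$ in time $O(|S|\log^2r)$. Since $0\le y^\ell_x\le r\nu<p$, they determine $y^\ell$ exactly.

A query costs $O(|U|\log^2r)$ on each of $O(\log r)$ levels. There are $O(\log^2r)$ applications of $(*)$, and preparing their vectors takes time $r^{O(1)}$. This proves (a).

\medskip\noindent\textbf{Part (b).}
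We proceed in rounds $L=T,2T,4T,\dots,\nu$. In round $L$ we choose three independent, uniformly random functions $h_1,h_2,h_3\colon V\to[16L]$. The \emph{table} of a query has a cell for each $(t,i)\in[3]\times[16L]$. This cell contains the three numbers
\[
\sigma_a=\sum_{x:\,h_t(x)=i}y_x\,x^a\qquad(a=0,1,2),
\]
where $0^0=1$. We compute the tables of all unfinished queries by $(*)$.

We have $\sigma_0\sigma_2-\sigma_1^2=\sum_{x<x'}y_xy_{x'}(x-x')^2$, where $x$ and $x'$ range over the elements mapped to the cell. So exactly one element of the support of $y$ is mapped to the cell if and only if $\sigma_0>0$ and $\sigma_0\sigma_2=\sigma_1^2$. In this case the element is $x=\sigma_1/\sigma_0$, and $y_x=\sigma_0$. We report $x$ and subtract its contribution from its three cells, which amounts to setting $y_x=0$. We repeat this as long as possible. Each step empties a cell for good, so with a work list the process takes time $O(L)$.

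If the table becomes zero, then we have listed exactly $U$ and the query is finished. Otherwise we discard the list, and the query takes part in the next round with its original vector $y$. A query that is unfinished after the last round is answered by scanning the sets $V_\pi$ in time $O(r\nu)$. The output is thus always correct, and the worst-case bound is clear.

Now let $L$ be the first round with $L\ge|U|$, so that $L<2|U|$. The rounds up to this one cost the query $O(|U|\mu)$. If it is not finished in round $L$, then a non-empty set $Y\subseteq U$ remains such that no cell receives exactly one element of $Y$. With $i=|Y|$, this implies $i\ge2$ and $|h_t(Y)|\le i/2$ for all three $t$.

Fix $Y$ and $t$, and reveal the values of $h_t$ on $Y$ one by one. At least $i/2$ of them must repeat an earlier value, and each does so with conditional probability at most $i/(16L)$. So the probability is at most $2^i(i/16L)^{i/2}$. There are at most $(\mathrm eL/i)^i$ sets $Y$ of size $i$, and hence round $L$ fails with probability at most
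\[
\sum_{i=2}^{L}\Bigl(\frac{\mathrm eL}{i}\Bigr)^{i}8^i\Bigl(\frac{i}{16L}\Bigr)^{3i/2}
=\sum_{i=2}^{L}\Bigl(\frac{\mathrm e}{8}\Bigr)^{i}\Bigl(\frac iL\Bigr)^{i/2}
\le\sum_{i\ge2}2^{-i}\,\frac iL\le\frac2T .
\]
The later rounds and the scan cost $O(\nu\mu+r\nu)=O(r^2T)$. Their expected cost is therefore $O(r^2)=O(|U|)$. Summing over the queries proves (b).
\end{proof}

\subsection*{Proof of Lemma~\ref{lem:labellings}}

\begin{proof}
We use throughout that $\delta(\cdot,\cdot)$ distributes over unions in both arguments. Let $G_A$ be the union of the type sets of all non-empty labellings of $A$. It consists of the types of the labels of $A$ and, for a rule $A\to BC$, of $\delta(G_B,E_C)\cup\delta(E_B,G_C)\cup\delta(G_B,G_C)$. We compute these sets from the bottom up. For every $A$ and $\theta$, we also store the labels of $A$ that have type $\theta$, in the order of the list of $A$.

\medskip\noindent\textbf{Jumps.}
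A labelling is \emph{confined to} a node $u$ if all its labelled nodes lie in the subtree of $u$. If a non-empty labelling of $A$ is confined to $u$, then its type set is the image of its type set at $u$ under a \emph{transfer relation} on $\Theta$ that depends only on $A$ and $u$. This relation is the composition, along the path to $u$, of the maps $U\mapsto\delta(U,E_C)$ for left steps and $U\mapsto\delta(E_B,U)$ for right steps.

For $\emptyset\neq R\subseteq G_A$, let $\tp_A(R)$ be the lowest node to which all non-empty labellings of $A$ with a type in $R$ are confined. It is the lowest common ancestor of the nodes $\tp_A(\{\theta\})$ with $\theta\in R$. So the set $K_A$ of all nodes $\tp_A(R)$ is closed under lowest common ancestors and has fewer than $2|\Theta|$ elements. We store $K_A$ as a tree ordered by ancestry. For each element we store its non-terminal, offset and transfer relation, and we store the map $\theta\mapsto\tp_A(\{\theta\})$. From these data, $\tp_A(R)$ is found in time $|\Theta|^{O(1)}$.

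The data can be computed from the bottom up. For a leaf non-terminal the only node is the root. For a rule $A\to BC$ and $\theta\in G_A$, let
\[
R_B=\{\theta'\in G_B:\theta\in\delta(\{\theta'\},E_C)\},\qquad R_C=\{\theta'\in G_C:\theta\in\delta(E_B,\{\theta'\})\}.
\]
The node $\tp_A(\{\theta\})$ is the root if $\theta$ is a type of a label of $A$, or $\theta\in\delta(G_B,G_C)$, or both $R_B$ and $R_C$ are non-empty. Otherwise exactly one of the two sets is non-empty, and the node is $\tp_B(R_B)$ in the left subtree or $\tp_C(R_C)$ in the right subtree. Thus $K_A$ is contained in the tree formed by the root, $K_B$ in the left subtree and $K_C$ in the right subtree. Offsets and transfer relations are updated by one step. This completes the preprocessing, in time $(\sz+g)|\Theta|^{O(1)}$.

\medskip\noindent\textbf{Patterns.}
A \emph{pattern} is a labelling of $S_0$ in which some of the chosen nodes are \emph{holes} instead of having a label. Its \emph{completions} are the accepted labellings obtained by filling each hole with a non-empty labelling of its subtree. A pattern that has a completion has at most $k$ chosen nodes.

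We store a pattern as the binary tree formed by its chosen nodes and their lowest common ancestors. Each node $u$ of this tree stores its non-terminal and its offset. It also stores the transfer relation from $u$ up to the child of the next stored ancestor, or up to the root if there is no such ancestor.

Evaluate this tree with $\tau(\gamma)$ at each label $\gamma$ and with $G_A$ at each hole with non-terminal $A$. By distributivity, the result is the union of the type sets over all ways of filling the holes. So the pattern has a completion if and only if the result meets $\Theta_0$. For a chosen node $v$, let $\ctx(v)$ be the set of all $\theta$ for which the result meets $\Theta_0$ when $\{\theta\}$ is used at $v$. For patterns without holes this is the context defined earlier. Again by distributivity, a non-empty labelling fills a hole $v$ in some completion if and only if its type set meets $\ctx(v)$. All these evaluations take time $(k|\Theta|)^{O(1)}$.

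\medskip\noindent\textbf{The search tree.}
The root of the search tree is the pattern with a single hole at the root of the derivation tree; if it has no completion, we stop. Patterns without holes are leaves. For any other pattern, let $v$ be its leftmost hole and $A$ the non-terminal of $v$. We move the hole from $v$ down to $u=\tp_A(\ctx(v)\cap G_A)$, which does not change the set of completions. Then we replace the hole at $u$ in one of the following ways:
\begin{enumerate}
\item by a label at $u$ (one possibility for each label),
\item by two holes at the children of $u$,
\item by a hole at the left child of $u$,
\item by a hole at the right child of $u$.
\end{enumerate}
If $u$ is a leaf of the derivation tree, only the first way applies. These possibilities partition the completions. Those that have a completion are the children of the pattern. Hence the leaves of the search tree are the accepted labellings, each occurring once.

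We traverse the search tree depth first. The children of the first kind correspond to the labels that have a type in $\ctx(u)$. We obtain them one at a time, without repetition, by merging at most $|\Theta|$ of the stored lists. The other three possibilities are tested directly. So each step of the traversal takes time $(k|\Theta|)^{O(1)}$.

\medskip\noindent\textbf{Complexity.}
By the choice of $u$, the completions cannot all be of the third kind, nor all of the fourth kind. If a pattern has only one child, this child therefore arises by adding a label or by increasing the number of chosen nodes. So every root-to-leaf path of the search tree contains at most $2k$ patterns with only one child. The nodes $u$ treated along such a path are distinct, and each of them lies on a path from the root of the derivation tree to one of the at most $k$ finally labelled nodes. The search tree thus has height at most $k\sz$, which gives the space bound.

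While the traversal produces $t$ consecutive leaves, it stays in the union of the paths to these leaves and to the preceding leaf, if there is one. It uses each edge of this union at most twice. The union contains
\begin{itemize}
\item at most $t+1$ leaves,
\item at most $t$ patterns with two or more children in the union,
\item at most $2k(t+1)$ patterns with only one child in the search tree, and
\item patterns that have a child outside the union.
\end{itemize}
A pattern of the last kind lies on the path to the first or to the last of these leaves, because the leaves below it form an interval. There are at most $2(k\sz+1)$ such patterns. The traversal therefore makes $O(k(t+\sz))$ steps, including the final return to the root if no leaf remains.
\end{proof}

\end{document}
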